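\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FL}{\mathcal{FL}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Non-Vanishing of Floer Lasagna Modules for Negatively Framed Knot Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Floer lasagna module of the $(-n)$-framed trace of any knot $K$ is infinite dimensional once $n\geq 2g(K)$. McCulloch obtained this for negative $L$-space knots, assuming that a pair of pants map between cables of $K$ is non-zero. Our argument needs neither hypothesis and computes nothing about cables. It produces infinitely many non-zero fillings from a single one by reversing the orientations of core discs.
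\end{abstract}

\maketitle

\section{Introduction}

Morrison, Walker, and Wedrich \cite{MWW} showed how to turn a functorial link homology theory into an invariant of a 4-manifold with a link in its boundary. For Khovanov homology the resulting skein lasagna module detects exotic smooth structures, by work of Ren and Willis \cite{RW}. The usual way to study it is the formula of Manolescu and Neithalath \cite{MN}, which for a 2-handlebody involves the homology of infinitely many cables of the attaching link.

The link Floer homology of Ozsv\'ath and Szab\'o \cite{OSLinks} is also functorial, by work of Juh\'asz \cite{Juhasz} and Zemke \cite{Zemke}. Chen \cite{Chen} used it to define the Floer lasagna module $\FL(X,\LL)$, and proved the corresponding cabling formula. We write $\FL(X)$ when $\LL$ is empty. This module is a direct sum of subspaces $\FL(X;\alpha)$ indexed by $\alpha\in H_2(X)$. Our interest is in the trace $X_{-n}(K)$ of a knot $K\subset S^3$ with framing $-n$, for which $H_2\cong\mathbb{Z}$.

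For a negative $L$-space knot $K$ and $n\geq 2g(K)$, McCulloch \cite[Theorem 1.1]{McC} proved that $\FL(X_{-n}(K))$ is infinite dimensional provided that a certain restriction $F_{K_{-n}}$ of a pair of pants map is non-zero. His proof combines the cabling formula, computations of the link Floer homology of cables, and an induction using the spectral sequence for forgetting a component. He checked the hypothesis for the unknot with $n>0$, and asked whether the conclusion always holds \cite[Question 1.3]{McC}. Alishahi, Gorsky, and Liu \cite{AGL} have since determined the module when $n>0$ and $K$ is the mirror of a plumbed $L$-space knot, and also for $S^2\times D^2$; we rely on \cite[Section 1]{Zhu} for this description of their work. Zhu \cite{Zhu} has proved non-vanishing results for traces with an unknot or the dual knot in the boundary, and for non-positively framed traces of slice knots with empty boundary link.

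In this paper we give a short proof of the following.

\begin{thm}
\label{thm: main}
Let $K$ be any knot in $S^3$ and let $n\geq 2g(K)$. Then $\FL(X_{-n}(K))$ is infinite dimensional.
\end{thm}

This is the conclusion of McCulloch's theorem without its hypotheses on $K$ and $F_{K_{-n}}$, so we obtain the following at once.

\begin{cor}
Theorem 1.1 of \cite{McC} holds, and the answer to Question 1.3 of \cite{McC} is yes.
\end{cor}

The proof has three steps. First, we put an unknot $\UU$ in the boundary of the trace $X$, so that Chen's evaluation map $\FL(X,\UU)\to\HF(\partial X)$ is defined, and we find one filling with non-zero evaluation. Second, we isotope this filling so that it runs over the 2-handle $k$ times in each direction, and reverse the $k$ negative sheets. This adds $2k$ to the homology class and leaves the evaluation unchanged. Third, we remove the unknot by showing that
\begin{equation*}
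\dim\FL(X,\UU;\alpha)\leq 2\dim\FL(X;\alpha)\qquad\text{for }\alpha\neq 0.
\end{equation*}
This inequality is not special to knot traces. We do not use the cabling formula, any spectral sequence, or any result of \cite{McC}, \cite{AGL} or \cite{Zhu}. On the other hand, we do not compute the module or decide whether $F_{K_{-n}}$ vanishes.

Several of the ideas have appeared before. Detecting a product annulus in $\FL(X,\UU)$ by a Heegaard Floer cobordism map is the method of \cite[Theorem 1.1]{Zhu}. Enlarging an input ball to the complement of the cocore is the basic move of \cite{MN} and \cite{Chen}. McCulloch \cite[Section 6.1]{McC} also passes between homology classes by reversing orientations, which he does on product components of pair of pants cobordisms. We apply the reversal to the evaluation map, and this is what makes the computations unnecessary. Finally, Lemma \ref{lem: tubes} is a relative of the tube relations of Bar-Natan \cite{BN}.

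\subsection{Organisation}
\hfill

Section \ref{sec: HFL} states the standard facts about Floer homology that we use, and Section \ref{sec: FL} defines Floer lasagna modules. The inequality above is proved in Section \ref{sec: unknot}. The other two steps and the proof of Theorem \ref{thm: main} are in Section \ref{sec: nonvanishing}.

\section{Link Floer Homology}
\label{sec: HFL}

We work over $\mathbb{F}=\mathbb{F}_2$. Manifolds are smooth, compact and oriented, and corners are smoothed without comment. A \emph{pointed link} $\LL=(L,\mathbf{w},\mathbf{z})$ is an oriented link with basepoints of types $\mathbf{w}$ and $\mathbf{z}$ alternating along each component, at least one of each type. The vector space $\HFL(Y,\LL)$ is defined when $L$ meets every component of the closed 3-manifold $Y$. We omit $Y$ when it is a 3-sphere. Disjoint unions go to tensor products, and the empty manifold goes to $\mathbb{F}$. If $\UU$ is an unknot with two basepoints then $\HFL(Y,\UU)=\HF(Y)$.

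A \emph{decorated link cobordism} $(W,\Sigma)\colon(Y_0,\LL_0)\to(Y_1,\LL_1)$ is an oriented link cobordism with a properly embedded 1-manifold $\mathcal{A}\subset\Sigma$, the \emph{dividing set}, that meets every component of $\Sigma$. The regions of $\Sigma\setminus\mathcal{A}$ have type $\mathbf{w}$ or $\mathbf{z}$, and the type changes across $\mathcal{A}$. Each arc of $L_i\setminus\mathcal{A}$ contains exactly one basepoint, whose type is that of the region containing it. Such a cobordism induces a map
\begin{equation*}
F_{W,\Sigma}\colon\HFL(Y_0,\LL_0)\to\HFL(Y_1,\LL_1),
\end{equation*}
where we always sum over all $\mathrm{Spin}^c$ structures. These maps are isotopy invariant and respect composition \cite{Juhasz,Zemke}. The constructions in those two papers agree by \cite[Theorem 9.4]{JZ}.

\begin{defn}
Let $S$ be a union of components of $\Sigma$. To \emph{reverse} $S$ is to change the orientations of $S$ and $\partial S$, and to exchange the types $\mathbf{w}$ and $\mathbf{z}$ of all regions and basepoints on $S$.
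\end{defn}

The next lemma is built into Juh\'asz's construction \cite[Definition 4.9]{Juhasz}, and is pointed out by Juh\'asz and Marengon in \cite[Section 2.3]{JM}. We include the reason.

\begin{lem}
\label{lem: reversal}
Let $(W,\Sigma)\colon(Y_0,\LL_0)\to(Y_1,\LL_1)$ be a decorated link cobordism with $W$, $Y_0$ and $Y_1$ connected and non-empty. Let $(W,\Sigma')\colon(Y_0,\LL_0')\to(Y_1,\LL_1')$ be obtained by reversing $S\subseteq\Sigma$. Then $\HFL(Y_i,\LL_i')=\HFL(Y_i,\LL_i)$ and $F_{W,\Sigma'}=F_{W,\Sigma}$.
\end{lem}

\begin{proof}
The group $\HFL(Y_i,\LL_i)$ is the sutured Floer homology of the link exterior with a meridional suture at each basepoint. One of the regions $R_\pm$ lies over the arcs of $L_i$ running from $\mathbf{w}$ to $\mathbf{z}$, and the other over the arcs running from $\mathbf{z}$ to $\mathbf{w}$. Reversal preserves each family of arcs, so the sutured manifold is unchanged.

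The map $F_{W,\Sigma}$ is determined by the exterior of $\Sigma$ and an $S^1$-invariant contact structure on the unit normal bundle of $\Sigma$. The contact planes are tangent to the fibres over $\mathcal{A}$. Elsewhere they are positively or negatively transverse to the fibres, according to the type of the region. Over $S$, reversal changes both the orientation of the fibres and the types, so the contact structure is also unchanged.
\end{proof}

Next, let $\LL\subset S^3$ be a non-empty pointed link, and let $\UU$ be an unknot with two basepoints that bounds a disc $\Delta$ in the complement of $L$. The \emph{birth} and \emph{death} cobordisms along $\Delta$ consist of $L\times I$ and a copy of $\Delta$ pushed into $S^3\times I$, the latter carrying one dividing arc. We write $\iota$ and $\epsilon$ for their maps.

\begin{lem}
\label{lem: birth death}
The following sequence is exact:
\begin{equation*}
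0\to\HFL(\LL)\xrightarrow{\ \iota\ }\HFL(\LL\sqcup\UU)\xrightarrow{\ \epsilon\ }\HFL(\LL)\to 0.
\end{equation*}
\end{lem}

\begin{proof}
By \cite[Section 7]{Zemke}, see also \cite[Section 3]{JM}, the middle term can be identified with $\HFL(\LL)\otimes\mathbb{F}\langle\theta^+,\theta^-\rangle$ so that $\iota(v)=v\otimes\theta^+$, $\epsilon(v\otimes\theta^+)=0$ and $\epsilon(v\otimes\theta^-)=v$.
\end{proof}

Finally, we need two facts about surgery. The first is the exact triangle \cite[Theorem 4.5]{OSBranched}. The second is the large surgery formula of \cite[Section 4]{OSKnots} and \cite{Rasmussen}; the stated range of $p$ can also be read off from \cite{OSInteger}.

\begin{thm}
\label{thm: surgery}
Let $K$ be a knot in $S^3$.
\begin{enumerate}
\item For every integer $m$ there is an exact sequence
\begin{equation*}
\cdots\to\HF(S^3)\xrightarrow{F_W}\HF(S^3_m(K))\to\HF(S^3_{m+1}(K))\to\HF(S^3)\xrightarrow{F_W}\cdots,
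\end{equation*}
where $F_W$ is the map of the 2-handle cobordism, summed over $\mathrm{Spin}^c$ structures.
\item There are complexes $\widehat{A}_s(K)$, $s\in\mathbb{Z}$, such that for all integers $p\geq\max\{1,2g(K)-1\}$,
\begin{equation*}
\HF(S^3_p(K))\cong\bigoplus_{-p/2<s\leq p/2}H_*(\widehat{A}_s(K)).
\end{equation*}
In particular, $\dim\HF(S^3_p(K))$ is a non-decreasing function of $p$ in this range.
\end{enumerate}
\end{thm}

\section{Floer Lasagna Modules}
\label{sec: FL}

The material in this section is from \cite{Chen}. Let $X$ be a 4-manifold and let $\LL\subset\partial X$ be a pointed link, possibly empty.

\begin{defn}
A \emph{filling} of $(X,\LL)$ consists of:
\begin{enumerate}
\item finitely many disjoint 4-balls $B_i$ in the interior of $X$, the \emph{input balls};
\item non-empty pointed links $\LL_i\subset\partial B_i$ and \emph{labels} $v_i\in\HFL(\LL_i)$;
\item a decorated link cobordism $(X\setminus\bigcup_i\operatorname{int}B_i,\Sigma)$ from $\bigsqcup_i(\partial B_i,\LL_i)$ to $(\partial X,\LL)$.
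\end{enumerate}
\end{defn}

Suppose that $B$ is a 4-ball in the interior of $X$ whose boundary misses the input balls and cuts the decorated surface transversely in a non-empty pointed link. The part of the filling inside $B$ is a decorated link cobordism. Let $v$ be the image under its map of the tensor product of the labels inside $B$, an empty product being $1\in\mathbb{F}$. To \emph{absorb} $B$ is to replace this part of the filling by the single input ball $B$ with label $v$.

\begin{defn}
The \emph{Floer lasagna module} $\FL(X,\LL)$ is the $\mathbb{F}$-vector space generated by the fillings of $(X,\LL)$, modulo multilinearity in the labels, isotopy relative to $\partial X$, and absorption. We write $[G]$ for the element represented by a filling $G$.
\end{defn}

For us $\LL$ will be either empty, or an unknot $\UU=(U,w,z)$ with a fixed spanning disc $\Delta\subset\partial X$. Closing up $\Sigma$ with Seifert surfaces in the input balls, and with $\Delta$ in the second case, gives the \emph{class} $\alpha\in H_2(X)$ of the filling. The relations preserve the class, so
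\begin{equation}
\label{eq: splitting}
\FL(X,\LL)=\bigoplus_{\alpha\in H_2(X)}\FL(X,\LL;\alpha).
\end{equation}

Suppose that $X$ and $\partial X$ are connected. Applying the cobordism map of a filling of $(X,\UU)$ to $\bigotimes_i v_i$ defines the \emph{evaluation map}
\begin{equation*}
\ev\colon\FL(X,\UU)\to\HFL(\partial X,\UU)=\HF(\partial X).
\end{equation*}
It respects absorption by the composition law. This construction is not available for the empty boundary link, which is why the next section is needed.

\section{Removing an Unknot from the Boundary}
\label{sec: unknot}

In this section $X$ is any connected 4-manifold with connected non-empty boundary $Y$, and $\alpha\in H_2(X)$ is non-zero. We describe two ways of turning a filling of $(X,\emptyset)$ into a filling of $(X,\UU)$, and show that together they account for all of $\FL(X,\UU;\alpha)$.

Fix a collar $Y\times[-1,1]$ with $\partial X=Y\times\{1\}$. The manifold $X_0=X\setminus(Y\times(0,1])$ is a copy of $X$, and we use fillings of $(X_0,\emptyset)$ to compute $\FL(X)$. Consider the 3-ball and the disc
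\begin{equation*}
H=\Delta\times[\tfrac12,1]\qquad\text{and}\qquad D=(\Delta\times\{\tfrac12\})\cup(U\times[\tfrac12,1]),
\end{equation*}
and decorate $D$ with one dividing arc. Adding $D$ to a filling defines a linear map
\begin{equation*}
b\colon\FL(X;\alpha)\to\FL(X,\UU;\alpha),\qquad b[G]=[G\sqcup D].
\end{equation*}
The second construction joins $D$ to the rest of the surface.

\begin{defn}
Let $G$ be a filling of $(X_0,\emptyset)$ of class $\alpha$, with surface $\Sigma$. Choose an embedded arc $\gamma$ in the interior of $X$ from the dividing set of $\Sigma$ to that of $D$, otherwise disjoint from $G$ and $H$. Take the oriented connected sum of $\Sigma$ and $D$ along a thin tube around $\gamma$. Join the dividing sets by two arcs running along the tube, so that regions of the same type are joined. We call the resulting filling of $(X,\UU)$ a \emph{tubing} of $G$.
\end{defn}

Since $\alpha\neq0$, the surface $\Sigma$ is non-empty, and so tubings exist. They have class $\alpha$.

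\begin{lem}
\label{lem: tubes}
If $G_1$ and $G_2$ are tubings of $G$, then $[G_1]+[G_2]\in\im b$.
\end{lem}

\begin{proof}
Let $\gamma_1$ and $\gamma_2$ be the two arcs. By general position there is a third arc disjoint from both, so it is enough to treat the case where $\gamma_1$ and $\gamma_2$ are disjoint.

Let $D^-$ be $D$ with a thin collar of its boundary removed, and let $B$ be a small regular neighbourhood of $D^-\cup\gamma_1\cup\gamma_2$. This union is a disc with two arcs attached, each at one end, so $B$ is a 4-ball. It misses the input balls and meets $\Sigma$ in two small discs, each with one dividing arc. Let $\LL\subset\partial B$ be the boundary of these two discs. Further, $B\cap H$ is a 3-ball bounded by $B\cap D$ and a disc $\Delta'\subset\partial B\setminus L$. Let $\UU'$ be the pointed unknot $\partial\Delta'$.

We may assume that both tubes lie in $B$. Then $G_1$ and $G_2$ agree outside $B$, and absorbing $B$ gives two fillings that differ only in their labels
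\begin{equation*}
x_1,x_2\in\HFL(\LL\sqcup\UU').
\end{equation*}
To find $\epsilon(x_j)$, follow the part of $G_j$ inside $B$ by the death cobordism along $\Delta'$. This closes up $B\cap D$ to a sphere with one dividing circle. The sphere bounds a 3-ball that misses $\Sigma$ and the interior of $\gamma_j$, so the connected sum with it is undone by an isotopy across that ball. What remains is the decorated surface $B\cap\Sigma$, for either value of $j$. Hence $\epsilon(x_1)=\epsilon(x_2)$, and Lemma \ref{lem: birth death} gives $y\in\HFL(\LL)$ with
\begin{equation*}
x_1+x_2=\iota(y).
\end{equation*}

It follows that $[G_1]+[G_2]$ is represented by the filling that is unchanged outside $B$, and inside $B$ consists of a smaller input ball with label $y$ followed by the birth cobordism along $\Delta'$. In this filling $U$ bounds a disc with one dividing arc, which up to a small isotopy is $(D\setminus B)\cup\Delta'$. The 3-ball $H\setminus\operatorname{int}B$ between this disc and $\Delta$ misses the rest of the filling. After an ambient isotopy, the disc and the 3-ball are $D$ and $H$, and the rest of the filling can then be slid along the collar lines into $X_0$. So this filling represents an element of $\im b$.
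\end{proof}

\begin{prop}
\label{prop: inequality}
For $\alpha\neq0$ we have $\dim\FL(X,\UU;\alpha)\leq2\dim\FL(X;\alpha)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: tubes}, all tubings of $G$ give the same element $\tau(G)\in\coker b$. We check that $\tau$ respects the three relations. For multilinearity, use the same tube in each term. For an isotopy of $X_0$, extend it by the identity over $X$ and let it carry the tube along. For the absorption of a ball $B$, choose a tube for the filling obtained after absorbing. This tube misses $B$, so it also serves for the original filling, and the two tubings differ by absorbing $B$. We therefore have a linear map
\begin{equation*}
\tau\colon\FL(X;\alpha)\to\coker b.
\end{equation*}

Any filling of $(X,\UU)$ of class $\alpha$ can be isotoped to meet the collar in $U\times[-1,1]$, with the product decoration. Replace $U\times[-\frac12,\frac12]$ by the two discs $\Delta\times\{\pm\frac12\}$, each with one dividing arc. The result is $G\sqcup D$ for a filling $G$ of $(X_0,\emptyset)$ of class $\alpha$. The original filling is isotopic to a tubing of $G$ along $\{p\}\times[-\frac12,\frac12]$, where $p$ is an interior point of the dividing arc of $\Delta$. Hence $\tau$ is surjective. Both $\im b$ and $\coker b$ are thus quotients of $\FL(X;\alpha)$, which proves the inequality.
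\end{proof}

\begin{rem}
For a knot trace, the proposition can also be seen from the cabling formula \cite[Theorem 1.1]{Chen}, which is the model used in \cite{McC}. That formula presents $\FL(X;\alpha)$ as a colimit of groups $\HFL(\LL)$, where $\LL$ ranges over cables of the knot, all non-empty since $\alpha\neq0$. It presents $\FL(X,\UU;\alpha)$ as the corresponding colimit of the groups $\HFL(\LL\sqcup\UU)$. Birth and death of the distant unknot commute with the maps in these diagrams, and colimits are right exact. So Lemma \ref{lem: birth death} gives an exact sequence $\FL(X;\alpha)\to\FL(X,\UU;\alpha)\to\FL(X;\alpha)\to0$.
\end{rem}

\section{Non-Vanishing of Floer Lasagna Modules}
\label{sec: nonvanishing}

From now on $X=X_{-n}(K)$. We write $X=B^4\cup W$, where $W$ is $S^3\times I$ with the 2-handle attached, and we let $C$ be the cocore of the handle. Intersection number with $C$ identifies $H_2(X)$ with $\mathbb{Z}$.

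\subsection{Changing the Homology Class}
\hfill

We first show that one filling with non-zero evaluation gives rise to infinitely many.

\begin{prop}
\label{prop: shift}
Let $G$ be a filling of $(X,\UU)$ of class $\alpha$ that is disjoint from $C$. Then for every $k\geq0$ there are fillings of classes $\alpha+2k$ and $\alpha-2k$ with the same evaluation as $G$.
\end{prop}

\begin{proof}
Isotope the surface of $G$ by $k$ finger moves through $C$, away from the input balls. It now meets $C$ transversely in $k$ positive and $k$ negative points. Since the dividing set meets every component of the surface, we can isotope it within the surface to pass through all $2k$ points. A thin tubular neighbourhood $N$ of $C$ then meets the surface in $2k$ discs, each with one dividing arc.

Removing $N$ and a thin collar of $\partial X$ from $X$ leaves a 4-ball $B$ that contains all of the input balls. Absorb $B$. The new filling is equivalent to $G$ and has a single label $v$. Its surface consists of the $2k$ discs and an annulus ending on $U$, and these are now separate components.

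Reverse the $k$ discs that meet $C$ negatively. By Lemma \ref{lem: reversal}, applied to the cobordism $X\setminus\operatorname{int}B$, we may keep the label $v$, and the evaluation does not change. The annulus is untouched, so we still have a filling of $(X,\UU)$. Its intersection number with $C$ has increased by $2k$, so its class is $\alpha+2k$. Reversing the positive discs instead gives the class $\alpha-2k$.
\end{proof}

\subsection{Cobordism Maps}
\hfill

It remains to find a filling to start from.

\begin{lem}
\label{lem: start}
Let $n\geq2g(K)$. Then there are an unknot $\UU\subset\partial X$ and a filling $G$ of $(X,\UU)$, disjoint from $C$, with $\ev[G]\neq0$. Its class is $0$ if $n\neq1$ and $\pm1$ if $n=1$.
\end{lem}

\begin{proof}
We will choose a knot $U$ in the exterior of $K$ that is unknotted in both $S^3$ and $\partial X$. The filling $G$ has input ball $B^4$, labelled by the generator of $\HFL(\UU)=\mathbb{F}$, and surface $U\times I\subset W$ with the product decoration. It is disjoint from $C$, and we need $F_{W,U\times I}\neq0$.

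Suppose that $n\neq1$. Let $U$ bound a small disc in the exterior of $K$, so that $G$ has class $0$. The two basepoints can be placed in the same region of a Heegaard triple for $W$, so $F_{W,U\times I}$ is the map $F_W$ of Theorem \ref{thm: surgery}(1) with $m=-n$. If it were zero, exactness would give
\begin{equation}
\label{eq: dimensions}
\dim\HF(S^3_{-(n-1)}(K))=\dim\HF(S^3_{-n}(K))+1.
\end{equation}
If $n\geq2$ then $n-1\geq\max\{1,2g(K)-1\}$. Since $\dim\HF$ does not depend on the orientation of a 3-manifold, \eqref{eq: dimensions} contradicts Theorem \ref{thm: surgery}(2) for the mirror of $K$. If $n=0$ then $K$ is the unknot, the two manifolds are $S^3$ and $S^1\times S^2$, and \eqref{eq: dimensions} reads $1=3$. So $F_W\neq0$.

Now suppose that $n=1$. Then $K$ is the unknot and $W$ is the blow-up of $S^3\times I$. Let $U$ be a meridian of $K$, that is, the core of the complementary solid torus. In $\partial X\cong S^3$ it forms a Hopf link with $\partial C$, so it is unknotted and $G$ has class $\pm1$.

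The cobordism $W$ is described by the genus one Heegaard triple from the proof of the blow-up formula in \cite{OSTriangles}. Its three curves are the Seifert longitude, the meridian and the $(-1)$-framed longitude of $K$. Drawn as straight lines in general position, they meet pairwise in one point and cut the torus into a hexagon and two triangles. Both triangles are Whitney triangles, and every edge separates one of them from the hexagon. The knot $U$ is represented by adjacent basepoints on opposite sides of the Seifert longitude, so one basepoint lies in the hexagon and the other in one of the triangles. The remaining triangle is therefore the only class that misses both basepoints. It has a unique holomorphic representative by the Riemann mapping theorem, so $F_{W,U\times I}\colon\mathbb{F}\to\mathbb{F}$ is non-zero.
\end{proof}

\subsection{Proof of Main Theorem}
\hfill

We now prove Theorem \ref{thm: main}, in a form that says which summands are non-zero.

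\begin{thm}
Let $K$ be a knot in $S^3$ and let $n\geq2g(K)$. If $n\neq1$ then $\FL(X_{-n}(K);\alpha)\neq0$ for every non-zero even $\alpha$. If $n=1$ then the same holds for every odd $\alpha$. In both cases $\FL(X_{-n}(K))$ is infinite dimensional.
\end{thm}

\begin{proof}
Let $\alpha$ be as in the statement. Applying Proposition \ref{prop: shift} to the filling of Lemma \ref{lem: start} gives a filling of $(X,\UU)$ of class $\alpha$ with non-zero evaluation. So $\FL(X,\UU;\alpha)\neq0$, and Proposition \ref{prop: inequality} gives $\FL(X;\alpha)\neq0$. Infinitely many summands of $\FL(X)$ in \eqref{eq: splitting} are therefore non-zero.
\end{proof}

\end{document}
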